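# Singular commutative rings and ordinary vertex algebras

Claude

*Autonomous unpublished manuscript*

**Contents.**

1. Introduction.

   Notation.

2. Products of fields.
3. Normal orderings.
4. Affine and Virasoro algebras.
5. A vertex algebra with no realization.
6. Open problems.

## 1. Introduction.

Our aim is to find out which vertex algebras come from the singular commutative rings of Borcherds [B]. Take $H$ and $S$ as in [B, theorem 4.3], so that $H$ is generated by one derivation and $S$ by the functions $(z_i-z_j)^{\pm1}$. An $(R\text{-mod},H,S)$ vertex algebra $V$ has an underlying ordinary vertex algebra $V(1)$, and we call $V$ a *realization* of $V(1)$.

The main theorem of [B] (theorem 4.2 there) produces realizations by twisting a commutative and cocommutative bialgebra by a bicharacter. This gives lattice algebras and free fields. Problem 5.5 of [B] asks for realizations of the affine and Virasoro algebras, the algebra of differential operators on the circle, and the monster vertex algebra. Behind this problem is the question of whether every vertex algebra has a realization.

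We prove two main results, over any field of characteristic 0.

The first, theorem 4.4, realizes the universal affine vertex algebra of any Lie algebra at any level. It also realizes the universal Virasoro algebra and the algebra $W_{1+\infty}$ of differential operators at any central charge. The last two are instances of a construction that works for any local right-symmetric algebra. As in [B], the realizations have the form $T_*(M)$, but the product is more general. Proposition 4.8 shows that no bicharacter gives the Virasoro algebra or the affine algebra of a semisimple Lie algebra.

The second, theorem 5.3, answers the general question negatively. There is a vertex algebra on three generators that has no realization, and is not even a subalgebra of one that has. We do not settle the case of the monster, or of the simple quotients of the affine and Virasoro algebras.

Both results turn on the same feature of the definition. A realization keeps the variable $z$ in which a product is singular separate from the variables $x_i$ in which fields have Taylor expansions, and products must be Laurent *polynomials* in $z$. For example, if $c$ is a current then the regular field $(c(x_1)-c(x_2))/(x_1-x_2)$ acquires a pole in $z$. Such divided differences appear as soon as one reorders noncommuting creation operators. We get rid of them in two ways. For currents we multiply normally ordered products by $\prod(x_i-x_j)^2$, which cancels the denominators. For right-symmetric algebras we use a normal ordering in which they never appear.

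Section 2 recalls the definitions. Section 3 shows that a normal ordering satisfying a form of Wick's theorem gives a realization, and section 4 constructs such normal orderings. Section 5 contains the counterexample and does not depend on sections 3 and 4. Section 6 lists some remaining questions.

The closest earlier work is by Cliff [C]. She shows that every complex vertex algebra can be realized once $S$ is enlarged so that $S(I)$ contains all polynomials in the $z_i$. She also shows that for the original $S$ the functor $V\mapsto V(1)$ is not an equivalence. Theorem 5.3 shows that this functor is not even essentially surjective, so her change of $S$ cannot be avoided in general. Anguelova and Bergvelt [A-B] had remarked that affine algebras were not known to fit into the framework of [B]. Yanagida [Y] announces an answer to the affine and Virasoro parts of problem 5.5, based on the twisting construction. We have not compared his examples with ours in detail, but by proposition 4.8 these vertex algebras are not $V(1)$ for any twisting as in [B, theorem 4.2].

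Several of our tools are borrowed. Working with fields in several variables is the idea behind factorization algebras [B-D], which [C] also uses. The factor $\prod(x_i-x_j)^N$ is familiar from lattice algebras, principal subspaces [F-S] and free vertex algebras [R]. The normal ordering for right-symmetric algebras is due to Oudom and Guin [O-G]. Up to reversing the product, these algebras are the left-symmetric conformal algebras studied by Hong and Li [H-L].

## Notation.

- $D$: the translation operator; $H=R[D]$.
- $f_*$: the map induced by a map $f$ of finite sets. On functions and series it replaces $x_i,z_i$ by $x_{f(i)},z_{f(i)}$.
- $I,J,K$: finite sets. The union $I\cup J$ is always disjoint, and $x_I=(x_i)_{i\in I}$.
- $O(I)$: the ring of polynomials in the differences $z_i-z_j$, for $i,j\in I$.
- $P_I$: the product $\prod_{i<j}(x_i-x_j)$ over $I$, defined up to sign.
- $R$: a field of characteristic 0.
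- $S(I_1:\cdots:I_k)$: the $R$-algebra generated by the $(z_i-z_j)^{\pm1}$ with $i$ and $j$ in different sets.
- $\bar S(I)$: the ring $O(I)$ with all differences $z_i-z_j$, $i\ne j$, inverted.
- $\sum s'\otimes s''$, $\eta$: the coproduct of $s$, and the counit.
- $T_*(M)$: the functor $I\mapsto M^{\otimes I}$, for a commutative ring $M$.
- $W$: an ordinary vertex algebra, with $Y(u,x)=\sum u_{(n)}x^{-n-1}$.

## 2. Products of fields.

We begin by writing out [B, definition 3.12] for our $H$ and $S$.

**Definition 2.1.** *An $(R\text{-mod},H,S)$ vertex algebra consists of the following data.*

1. *A functor $V$ from finite sets to vector spaces, with commuting operators $D_i$ $(i\in I)$ on $V(I)$ such that $D_jf_*=f_*\sum_{f(i)=j}D_i$.*
2. *Products $V(I)\otimes V(J)\to V(I\cup J)\otimes S(I:J)$ that are natural in $I$ and $J$ and commute with the $D_i$. On the target $D_i$ acts as $D_i\otimes1+1\otimes\partial/\partial z_i$.*

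*The products must be commutative, have a unit in $V(\emptyset)$, and be associative as maps to $V(I\cup J\cup K)\otimes S(I:J:K)$.*

All tensor products here are over $R$, because $S(I)=R$.

For $u\in V(1)$ let $u[i]$ be its copy in $V(\{i\})$. Let $p:I\to\{1\}$ be the constant map. The *Taylor expansion* of $w\in V(I)$ is
$$\tau(w)=p_*\exp\Big(\sum x_iD_i\Big)w\in V(1)[[x_I]].$$
The map $\tau$ commutes with every $f_*$ and turns $D_i$ into $\partial/\partial x_i$. We extend it linearly over functions of the $z_i$. By [B, theorem 4.3], $V(1)$ is a vertex algebra, in which $Y(u,x)v$ is obtained from $\tau(u[1]v[2])$ by putting $x_1=z_1=x$ and $x_2=z_2=0$.

Now start instead from a vertex algebra $W$. Put $W\{I\}=W[[x_I]][P_I^{-1}]$, and let $\bar S(I)$ act on it by $z_i=x_i$. For $u_i\in W$, locality gives an element $\prod_{i\in I}u_i(x_i)$ of $W\{I\}$ whose expansions are the series $\prod Y(u_i,x_i)1$, taken in the various orders.

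**Definition 2.2.** *For $\phi\in W\{I\}$, $\psi\in W\{J\}$ and $\chi\in W\{I\cup J\}$, we write $\phi\psi=\chi$ if*
$$Y(\phi,y)\psi=\chi(x_I+y,\,x_J)$$
*in $W((y))[[x_I,x_J]][P_I^{-1},P_J^{-1}]$. Here $Y$ is applied to the coefficients of $\phi$.*

The product need not exist. If it does then it is unique, as one sees by clearing denominators and putting $y=0$. The following properties are immediate from the definition.

(a) The product is bilinear over $\bar S(I)$ and $\bar S(J)$, and commutes with all $\partial/\partial x_i$.

(b) If $\phi$ and $\psi$ are power series and $\phi\psi\in S(I:J)\,W[[x_I,x_J]]$, then $(f_*\phi)(g_*\psi)=(f\cup g)_*(\phi\psi)$.

(c) Suppose $\psi$ is a power series and $Y(u,x_0)\psi$ is the expansion, in powers of the $x_j/x_0$, of some $\chi\in S(0:J)\,W[[x_0,x_J]]$. Then $u(x_0)\psi=\chi$.

The next lemma is the usual associativity of vertex operators.

**Lemma 2.3.** *The product of $\prod_I u_i(x_i)$ and $\prod_J u_j(x_j)$ is $\prod_{I\cup J}u_i(x_i)$. So on $\bar S$-linear combinations of such elements the product exists and is commutative and associative.*

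Proof. For large $k$ the operator $U(x_I)=P_I^k\prod_I Y(u_i,x_i)$ does not depend on the order of the factors. It therefore maps $W$ into $W[[x_I]][x_i^{-1}:i\in I]$. Expand $U(x_I+y)$ in nonnegative powers of the $x_i$. Each coefficient is a field in $y$. It is local with respect to every $Y(v,w)$, because a power of $\prod(x_i+y-w)$ kills the commutator of $U(x_I+y)$ and $Y(v,w)$. Moreover $U(x_I+y)1=e^{yD}U(x_I)1$.

By the uniqueness theorem [K, section 4.4], a field that is local with respect to all vertex operators and takes $1$ to $e^{yD}v$ is equal to $Y(v,y)$. Hence $U(x_I+y)=Y(U(x_I)1,y)$. Applying both sides to $\prod_Ju_j(x_j)$ gives lemma 2.3.

## 3. Normal orderings.

Fix a vector space $E$ and put $B=\mathrm{Sym}(H\otimes E)$. In the notation of [B] this is $H(\mathrm{Sym}\,E)$. For $a\in E$ put $a^+(x)=e^{xD}a\in B[[x]]$. The first two lemmas concern only this commutative ring.

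**Lemma 3.1.** *The map $\iota:B^{\otimes I}\otimes\bar S(I)\to B[[x_I]][P_I^{-1}]$ taking $(\bigotimes b_i)\otimes s(z)$ to $s(x)\prod e^{x_iD}b_i$ is injective.*

Proof. After clearing denominators, a nonzero element of the source is a polynomial $Q$ in the $z_i$ and in finitely many variables $(D^ka)_i$, where $a$ runs through a basis of $E$. Choose distinct values $z_i=c_i\in R$ and values $(D^ka)_i=v_{a,k,i}$ at which $Q\ne0$. By Hermite interpolation there are polynomials $p_a$ with $p_a^{(k)}(c_i)=v_{a,k,i}$.

The homomorphism $B\to R$ given by $D^ka\mapsto p_a^{(k)}(0)$ takes $e^{x_iD}D^ka$ to $p_a^{(k)}(x_i)$. So it takes $\iota(Q)$ to a polynomial that is nonzero at $x_i=c_i$. Lemma 3.1 follows.

Fix an even integer $N\ge0$. We define linear maps $\theta:B\to B$ and $\theta_I:B^{\otimes I}\to B[[x_I]]$ by generating functions. For $a_1,\dots,a_n\in E$ and $f:\{1,\dots,n\}\to I$, put
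$$\theta\Big(\prod_k a_k^+(y_k)\Big)=\prod_{k<l}(y_k-y_l)^N\prod_k a_k^+(y_k),$$
$$\theta_I\Big(\bigotimes_{i\in I}\prod_{f(k)=i}a_k^+(y_k)\Big)=\prod_{k<l}(x_{f(k)}+y_k-x_{f(l)}-y_l)^N\prod_k a_k^+(x_{f(k)}+y_k).$$
These maps are well defined because $N$ is even. Let $V(I)$ be the image of $\theta_I$.

**Lemma/Definition 3.2.** *The map $\theta$ is onto, and its kernel is an $H$-stable ideal. Put $M=B/\ker\theta$, so that $M=B$ if $N=0$. The maps $\theta_I$ identify $T_*(M)$ with the functor $V$, on which $D_i$ acts as $\partial/\partial x_i$. We have $V(1)=e^{x_1D}B$, and the map*
$$V(I)\otimes\bar S(I)\to B[[x_I]][P_I^{-1}]$$
*is injective.*

Proof. The formulas show that $\theta$ commutes with $D$. They also show that the $\theta_I$ commute with all $f_*$ and turn $D_i$ into $\partial/\partial x_i$, and that $\theta_{\{1\}}=e^{x_1D}\theta$.

The degree $n$ part of $B$ is a quotient of $E^{\otimes n}\otimes R[D_1,\dots,D_n]$. On it $\theta$ is induced by the operator $\prod_{k<l}(\partial/\partial D_k-\partial/\partial D_l)^N$. This operator is homogeneous, and its transpose is multiplication by a nonzero polynomial, so it is onto. Hence $\theta$ is onto.

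Let $\rho$ be the $\bar S(I)$-linear endomorphism of $B^{\otimes I}\otimes\bar S(I)$ that multiplies the generating function $\bigotimes_i\prod_{f(k)=i}a_k^+(y_k)$ by
$$\prod_{k<l,\ f(k)\ne f(l)}(z_{f(k)}-z_{f(l)}+y_k-y_l)^N.$$
Replacing $N$ by $-N$ and expanding in powers of the $y_k$ gives an inverse to $\rho$. By construction $\theta_I=\iota\circ\rho\circ\theta^{\otimes I}$. By lemma 3.1, the $\bar S(I)$-linear extension of $\theta_I$ therefore has kernel $\ker(\theta^{\otimes I})\otimes\bar S(I)$. This gives $V(I)\cong M^{\otimes I}$ and the injectivity.

Finally, if $\theta(b)=0$ then $\theta_{\{1,2\}}(b\otimes c)=0$ for all $c$. Putting $x_1=x_2=0$ gives $\theta(bc)=0$, so the kernel is an ideal. This completes the proof of lemma 3.2.

**Definition 3.3.** *A normal ordering for a vertex algebra $W$ is a linear isomorphism $\nu:B\to W$ that commutes with $D$ and takes $1$ to $1$. We identify $E$ with $\nu(E)$. The basic fields of exponent $N$ in the variables $x_I$ are the series*
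$$\Big\langle\prod_{i\in I}a_i\Big\rangle=P_I^N\;\nu\Big(\prod_{i\in I}a_i^+(x_i)\Big)\in W[[x_I]],\qquad a_i\in E.$$
*We say that $\nu$ has the Wick property with exponent $N$ if, for all $a_0,\dots,a_n\in E$, the difference*
$$Y(a_0,x_0)\langle a_1\cdots a_n\rangle-\prod_{k=1}^n(x_0-x_k)^{-N}\langle a_0a_1\cdots a_n\rangle$$
*is a finite $S(0:1,\dots,n)$-linear combination of derivatives of basic fields in proper subsets of the variables $x_0,\dots,x_n$.*

The coefficients are expanded in powers of $x_k/x_0$, and derivatives of order 0 are allowed. What matters is that the coefficients have no poles along $x_k=x_l$ for $k,l\ge1$.

**Example 3.4.** Let $W$ come from twisting $B$ by a symmetric bicharacter, as in [B, example 4.6]. Then the identity map has the Wick property with exponent 0. This is the ordinary Wick theorem.

**Theorem 3.5.** *Suppose that $W$ has a normal ordering with the Wick property, and let $M$ be as in lemma 3.2 for the same exponent. Then $T_*(M)$ has a product making it a realization of $W$.*

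Proof. Use $\nu$ to regard $V(I)$ as a subspace of $W[[x_I]]$. By the definition of $\theta_I$, it is spanned by the series $f_*\phi$ with $\phi$ a derivative of a basic field. By lemma 3.2 we may identify $V(I)\otimes\bar S(I)$ with its image in $W\{I\}$. We will show that the product of definition 2.2 has the required properties.

First, every basic field in $x_I$ is an $\bar S(I)$-linear combination of products $\prod_{i\in K}(D^{k_i}b_i)(x_i)$ with $K\subset I$ and $b_i\in E$. To see this, solve the Wick property for $\langle a_0\cdots a_n\rangle$ and use (c), lemma 2.3 and induction on $n$. In particular, products of basic fields exist and are commutative and associative.

Second, the Wick property together with (a), (b) and (c) gives
$$(D^kb)(x_0)\,V(J)\subset V(\{0\}\cup J)\otimes S(0:J)\qquad(b\in E).\tag{3.1}$$

Now let $\phi$ and $\psi$ be basic fields in $x_I$ and $x_J$, with $I$ and $J$ nonempty. Expand $\phi$ as in the first step, and multiply $\psi$ by the factors one at a time using (3.1). This shows that $\phi\psi$ lies in $V(I\cup J)\otimes\bar S(I\cup J)$. It also shows that the coefficients of $\phi\psi$, with respect to a basis of $V(I\cup J)$, have no poles along $z_j=z_{j'}$ for $j,j'\in J$.

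By commutativity we may exchange the roles of $\phi$ and $\psi$. The coefficients are unique by lemma 3.2, so they have no poles along $z_i=z_{i'}$ for $i,i'\in I$ either. Hence
$$\phi\psi\in V(I\cup J)\otimes S(I:J).$$
If $I$ or $J$ is empty this is trivial, since the corresponding basic field is $1$.

By (a) and (b) the same inclusion holds for all $\phi\in V(I)$ and $\psi\in V(J)$, and the product is natural and commutes with the $D_i$. The commutative and associative laws are preserved by derivatives and by the maps $f_*$, so they pass from basic fields to all of $V$. The vacuum in $V(\emptyset)=R$ is a unit. So $V$ satisfies definition 2.1.

Evaluation at $x_1=0$ identifies $V(1)$ with $W$, and $\tau$ then becomes the inclusion of $V(I)$ in $W[[x_I]]$. By lemma 2.3, putting $z_i=x_i$ in $\tau(u[1]v[2])$ gives $u(x_1)v(x_2)$. So the vertex operators of $V(1)$ are those of $W$, which completes the proof of theorem 3.5.

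## 4. Affine and Virasoro algebras.

Put $L=E\otimes R[t,t^{-1}]$, $L_+=E\otimes R[t]$ and $L_-=E\otimes t^{-1}R[t^{-1}]$.

**Definition 4.1.** *A product on $L$, or a bilinear form on $L$, is called local if it is given respectively by*
$$(af,bg)\mapsto\sum_{i,j}\mu_{ij}(a,b)f^{(i)}g^{(j)}\qquad\text{or}\qquad(af,bg)\mapsto\sum_j\kappa_j(a,b)\operatorname{Res}f^{(j)}g.$$
*Here $\mu_{ij}(a,b)\in E$ and $\kappa_j(a,b)\in R$ are bilinear, and the sums are finite for each $a,b\in E$. A product $\circ$ is called right-symmetric if $(X\circ Y)\circ Z-X\circ(Y\circ Z)$ is symmetric in $Y$ and $Z$.*

The commutator of a right-symmetric product is a Lie bracket. The subspaces $L_\pm$ are closed under any local product, and any local form vanishes on each of them.

Suppose $L$ has a local Lie bracket and a local 2-cocycle $\omega$. Let $W(L,\omega)$ be the module over the central extension that is induced from the trivial $L_+$-module, with the central generator acting as 1. As a vector space it is $U(L_-)$. It is a vertex algebra [K, section 4.7], in which $D$ is induced by $-d/dt$ and
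$$Y(a,x)=a\,\delta(t,x),\qquad \delta(t,x)=\sum_{n\in\mathbf Z}t^nx^{-n-1}.$$

We identify $B$ with $\mathrm{Sym}(L_-)$ by $D^na/n!=at^{-n-1}$. Then $Y(a,x)=a^+(x)+a^-(x)$, where
$$a^+(x)=\frac a{t-x}\in L_-[[x]],\qquad a^-(x)=\frac a{x-t}\in L_+[[x^{-1}]].$$

Let $\mathcal R$ be the ring of polynomials in the $(x_0-x_k)^{-1}$, $1\le k\le n$. If $g(t)$ is a product of negative powers of the $t-x_k$ with $k\ge1$, then
$$\delta(t,x_0)g(t)=\delta(t,x_0)g(x_0),\qquad g(x_0)\in\mathcal R.\tag{4.1}$$
We also have $\partial_t\delta=-\partial_{x_0}\delta$ and $\operatorname{Res}\delta=1$.

**Lemma 4.2.** *Let $L=\mathfrak g\otimes R[t,t^{-1}]$ for a Lie algebra $\mathfrak g$, and let $\omega$ be any local cocycle. Then symmetrization $\nu:\mathrm{Sym}(L_-)\to U(L_-)=W(L,\omega)$ has the Wick property with exponent 2.*

Proof. The map $\nu$ is a normal ordering by the Poincaré–Birkhoff–Witt theorem. By an *ordered monomial* on $K$ we mean a series $\prod_{k\in K}b_k^+(x_k)1$, with $b_k\in\mathfrak g$ and the factors in some order. A basic field is $P_K^2$ times the average of an ordered monomial over all orders.

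We claim that if $w$ is an ordered monomial on $K$, then $P_K^2w$ equals the corresponding basic field plus an $O(K)$-linear combination of basic fields on proper subsets of $K$. We use induction on $|K|$. With $c=[a,b]$ we have
$$[a^+(x_i),b^+(x_j)]=\frac{c^+(x_i)-c^+(x_j)}{x_i-x_j}.$$
So exchanging two adjacent factors changes $w$ by $(w_1-w_2)/(x_i-x_j)$, where $w_1$ and $w_2$ are ordered monomials on $K\setminus j$ and $K\setminus i$. The quotient $P_K^2/\big((x_i-x_j)P_{K\setminus j}^2\big)$ is a polynomial, and so is the one with $K\setminus i$. The claim follows.

Next, (4.1) shows that
$$[Y(a,x_0),b^+(x_k)]\in\frac{Y([a,b],x_0)}{x_0-x_k}+\mathcal R.$$
Apply $Y(a_0,x_0)$ to an ordered monomial on $I=\{1,\dots,n\}$ and move it to the right, using $Y(c,x_0)1=c^+(x_0)1$ at the end. We get the ordered monomial with $a_0^+(x_0)$ appended, plus an $\mathcal R$-linear combination of ordered monomials on proper subsets $K$ of $\{0\}\cup I$.

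Now multiply by $P_I^2$, average over the orders, and apply the claim. For every $K\subset\{0\}\cup I$ the quotient $P_I^2/P_K^2$ lies in $S(0:I)$, and for $K=\{0\}\cup I$ it is $\prod(x_0-x_k)^{-2}$. This is the Wick property, and lemma 4.2 is proved.

For the second case we quote the following theorem of Oudom and Guin [O-G, section 2]. Let $\circ$ be a right-symmetric product on $L$. For $X\in L$, let $s\mapsto s\circ X$ be the derivation of $\mathrm{Sym}(L)$ extending $Y\mapsto Y\circ X$. For $s\in\mathrm{Sym}(L)$, define $X\circ s\in L$ by
$$X\circ1=X,\qquad X\circ(sY)=(X\circ s)\circ Y-X\circ(s\circ Y).$$
Then there is an isomorphism of coalgebras $\Phi:\mathrm{Sym}(L)\to U(L)$, equal to the identity on $R\oplus L$, such that
$$\Phi(s)X=\Phi(sX)+\Phi(s\circ X),\tag{4.2}$$
$$X\Phi(s)=\sum\Phi\big((X\circ s')\,s''\big).\tag{4.3}$$

Formula (4.2) determines $\Phi$ recursively. So $\Phi$ commutes with $d/dt$ if $\circ$ is local, and it restricts to the corresponding isomorphism $\mathrm{Sym}(L_-)\to U(L_-)$.

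**Lemma 4.3.** *Suppose that the bracket of $L$ is the commutator of a local right-symmetric product, and let $\omega$ be any local cocycle. Then $\Phi:\mathrm{Sym}(L_-)\to U(L_-)=W(L,\omega)$ has the Wick property with exponent 0.*

Proof. Put $s_K=\prod_{k\in K}a_k^+(x_k)$ for $K\subset I=\{1,\dots,n\}$. Call a series *negligible* if it is an $\mathcal R$-linear combination of derivatives of basic fields in proper subsets of $x_0,\dots,x_n$. Derivatives of negligible series are negligible.

Suppose first that $\omega=0$. We show by induction on $|K|$ that $\Phi(c^-(x_0)s_K)1$ is negligible for all choices of $c$ and the $a_k$. Since $c^-(x_0)1=0$, formula (4.2) gives
$$\Phi(c^-(x_0)s_K)1=-\sum_{k\in K}\Phi\big((a_k^+(x_k)\circ c^-(x_0))\,s_{K\setminus k}\big)1.$$
Consider the partial fraction identity
$$\frac1{(t-x_k)(x_0-t)}=\frac1{x_0-x_k}\Big(\frac1{t-x_k}+\frac1{x_0-t}\Big).$$
Its derivatives in $x_0$ and $x_k$ show that $a_k^+(x_k)\circ c^-(x_0)$ is an $\mathcal R$-linear combination of derivatives of series $d^+(x_k)$ and $d^-(x_0)$ with $d\in E$. The terms with $d^+(x_k)$ give derivatives of basic fields on $K$. The terms with $d^-(x_0)$ are negligible by induction.

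By (4.3),
$$Y(a_0,x_0)\Phi(s_I)1=\sum_{K\subset I}\Phi\big((a_0\delta(t,x_0)\circ s_K)\,s_{I\setminus K}\big)1.$$
By (4.1), $a_0\delta(t,x_0)\circ s_K$ is an $\mathcal R$-linear combination of derivatives of series $c\,\delta(t,x_0)=c^+(x_0)+c^-(x_0)$. We have just seen that the terms with $c^-$ are negligible. The terms with $c^+$ are negligible unless $K$ is empty, and for empty $K$ we get $\langle a_0\cdots a_n\rangle$. This settles the case $\omega=0$.

For general $\omega$, write $Y_\omega$ and $Y_0$ for the vertex operators of $W(L,\omega)$ and $W(L,0)$, both acting on $U(L_-)$. The coproduct of $U(L_-)$ is the homomorphism of modules $W(L,\omega)\to W(L,\omega)\otimes W(L,0)$ that takes $1$ to $1\otimes1$. Applying $\eta\otimes1$, and using that $\Phi$ preserves coproducts, we get
$$Y_\omega(a_0,x_0)\Phi(s_I)=Y_0(a_0,x_0)\Phi(s_I)+\sum_{K\subset I}\eta\big(Y_\omega(a_0,x_0)\Phi(s_K)\big)\,\Phi(s_{I\setminus K}).$$
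So it is enough to show that the scalar coefficients lie in $\mathcal R$.

The one for empty $K$ is 0. Otherwise, by (4.2), $\Phi(s_K)$ is a linear combination of products $Z_1\cdots Z_r$, where each $Z_i$ has the form $b\,g(t)$ with $b\in E$ and $g$ as in (4.1). Put $X=a_0\delta(t,x_0)$. Since $\eta$ vanishes on $L_-U(L_-)$,
$$\eta(XZ_1\cdots Z_r1)=\omega\big([\cdots[X,Z_1],\dots,Z_{r-1}],\,Z_r\big).$$
This lies in $\mathcal R$ by (4.1), which completes the proof of lemma 4.3.

We can now state the first of our two main results.

**Theorem 4.4.** *Let $L=E\otimes R[t,t^{-1}]$ have a local Lie bracket, and let $\omega$ be any local 2-cocycle. Then $W(L,\omega)$ has a realization in each of the following cases.*

1. *The bracket is the commutator of a local right-symmetric product. The realization has underlying object $T_*(H(\mathrm{Sym}\,E))$.*
2. *$L$ is the loop algebra of a Lie algebra $E=\mathfrak g$. The realization has underlying object $T_*(M)$, for a quotient $M$ of $H(\mathrm{Sym}\,\mathfrak g)$.*

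Proof. Lemmas 4.3 and 4.2 provide normal orderings with the Wick property, of exponents 0 and 2 respectively. Theorem 3.5 turns them into realizations.

In the following examples $z=z_1-z_2$.

**Example 4.5.** Let $\kappa$ be an invariant symmetric form on a Lie algebra $\mathfrak g$, and put $\omega(af,bg)=\kappa(a,b)\operatorname{Res}f'g$. Case 2 realizes the universal affine vertex algebra of $(\mathfrak g,\kappa)$. The product of two currents in $(M\otimes M)[z^{\pm1}]$ is
$$a[1]\,b[2]=\frac{a\otimes b+\kappa(a,b)}{z^2}+\frac{[a,b]\otimes1+1\otimes[a,b]}{2z}.$$
The term $a\otimes b$ does not contribute a pole to $Y(a,x)b$, because its Taylor expansion is divisible by $(x_1-x_2)^2$.

**Example 4.6.** Let $E$ be spanned by one element $\ell$, and put $\ell f\circ\ell g=\ell f'g$. The associator of $\ell f,\ell g,\ell h$ is $\ell f''gh$, so the product is right-symmetric. Its commutator is the Witt algebra. Taking $\omega(\ell f,\ell g)=\frac c{12}\operatorname{Res}f'''g$ realizes the universal Virasoro vertex algebra of central charge $c$, with
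$$\ell[1]\,\ell[2]=\ell\otimes\ell+\frac{1\otimes D\ell-D\ell\otimes1}{z}+\frac{\ell\otimes1+1\otimes\ell}{z^2}+\frac c{2z^4}.$$

**Example 4.7.** Let $E=R[\partial]$, so that $L$ is the algebra of differential operators on the circle. Composition is local and associative, hence right-symmetric. The cocycle
$$\omega(f\partial^k,g\partial^l)=c\,\frac{k!\,l!}{(k+l+1)!}\operatorname{Res}f^{(l+1)}g^{(k)}$$
is local, by integration by parts. So the universal vertex algebra $W_{1+\infty}$ of central charge $c$ [F-K-R-W] has a realization.

If the product in case 1 is zero, we recover twistings of $H(\mathrm{Sym}\,E)$ by bicharacters. The next result shows that in general theorem 4.4 goes beyond all such twistings.

**Proposition 4.8.** *Suppose that $R$ is algebraically closed. Let $W=\bigoplus_{n\ge0}W_n$ be a graded vertex algebra with $W_0=R$, in which $u_{(-1)}v\ne0$ whenever $u,v\ne0$. Let $k$ be the least positive weight with $W_k\neq0$, and suppose that $W_k$ is spanned by the products $u*v=u_{(k-1)}v$ with $u,v\in W_k$. Then $W$ is not $V(1)$ for any twisting $V$ as in [B, theorem 4.2].*

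This applies to the universal Virasoro algebra, with $k=2$. It also applies to the universal affine algebra of any $\mathfrak g=[\mathfrak g,\mathfrak g]\ne0$, with $k=1$. In both cases the condition on $u_{(-1)}v$ holds because the graded ring associated to the Poincaré–Birkhoff–Witt filtration is a polynomial ring.

Proof. Suppose that $W$ comes from a twisting. Then $W$ is a commutative and cocommutative bialgebra $C$, on which $D$ is a derivation and a coderivation, and
$$Y(u,x)v=\sum(e^{xD}u')\,v'\,r(u''\otimes v'')$$
for a bicharacter $r$ with values in $R[x^{\pm1}]$.

By [S, chapters 8 and 13], $C$ is the direct sum of its irreducible components $C_g$, indexed by the group-like elements $g$. We have $C_gC_h\subset C_{gh}$, and $C_1=\mathrm{Sym}(Q)$ where $Q$ is the space of primitive elements. A coderivation preserves each $C_g$. So the $C_g$ also grade the vertex algebra $W$.

For group-like $g$ and $h$, let $n(g,h)$ be the order of the pole of $r(g\otimes h)$ at 0. It is additive in each argument, and it is nonnegative because $g_{(-1)}h\ne0$. The element $gh$ is a nonzero multiple of $g_{(n(g,h)-1)}h$. Writing $d(u)$ for the highest weight occurring in $u$, we get
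$$0\le d(g^m)\le m\,d(g)-\tbinom m2\,n(g,g)$$
for all $m$. Hence $n(g,g)=0$, and so $0\le n(g,h)\le n(gh,gh)=0$.

It follows that $gh$ is a multiple of $g_{(-1)}h$, so $d(gh)=d(g)+d(h)$. Also $d(g)>0$ for $g\ne1$. Put $F_m=\bigoplus_{d(g)\ge m}C_g$. Then $W=C_1\oplus F_1$ and $F_m*F_m\subset F_{2m}$, and the projection $\phi:W\to C_1$ is a homomorphism of vertex algebras.

Let $\pi$ be the projection of $W$ onto $W_k$. Counting weights gives $\pi(u*v)=\pi u*\pi v$ and $\pi(u_{(-1)}v)\in R\,\pi u+R\,\pi v$. The space $C_1$ is spanned by $1$ and iterated $(-1)$-products of elements of $Q$, so $\pi(C_1)=\pi(Q)$. Since $Q*Q\subset R$, the product $*$ vanishes on $\pi(C_1)$.

As $W_k=W_k*W_k$, we deduce that $\pi\phi(W_k)=0$. But if $\phi(W_k)\subset R\oplus W_{\ge m}$ with $m>k$, then $\phi(W_k)\subset W_{\ge2m-k}$. Repeating this gives $\phi(W_k)=0$, that is, $W_k\subset F_1$. Then $W_k\subset F_{2^j}$ for every $j$, so $W_k=0$. This contradiction establishes proposition 4.8.

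## 5. A vertex algebra with no realization.

In this section $V$ is any $(R\text{-mod},H,S)$ vertex algebra.

**Lemma 5.1.** *Suppose that $u\in V(1)$ is an eigenvector of $D$, and let $w\in V(J)$. Then $u[0]\,w$ lies in $V(\{0\}\cup J)\otimes O(\{0\}\cup J)$.*

Proof. The product is zero or an eigenvector of $D_0\otimes1+1\otimes\partial/\partial z_0$. If it had a pole along some $z_0=z_j$, the second summand would raise the order of that pole and the first would not. This is impossible for an eigenvector, so lemma 5.1 holds.

Fix $\gamma\in V(1)$ with $D\gamma=\gamma$, and let $\lambda$ be the operator $\gamma_{(-1)}$ on $V(1)$. Then $[D,\lambda]=\lambda$. By lemma 5.1, $\gamma[0]u[1]$ has no pole. Its image under $\{0,1\}\to\{1\}$ is $\lambda u$, by the definition of the vertex operators.

Put $z=z_1-z_2$ and $F=V(\{1,2\})[z]$. For $i=1,2$ define an $R[z]$-linear operator $\lambda_i$ on $F$ by multiplying by $\gamma[0]$ and then applying the map that sends $0$ to $i$. This makes sense by lemma 5.1. Extend $\lambda_i$ to $F[z^{-1}]$. Associativity, commutativity and naturality give
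$$\lambda_1(u[1]v[2])=(\lambda u)[1]\,v[2],\qquad\lambda_2(u[1]v[2])=u[1]\,(\lambda v)[2].\tag{5.1}$$
Put $\xi=\lambda_1-\lambda_2$.

**Lemma 5.2.** *For $\psi\in F$, the series $\tau(\xi^m\psi)$ has no terms of total degree less than $m$ in $x_1,x_2,z$.*

Proof. Take new points $p_1,q_1,\dots,p_m,q_m$, and let $K$ consist of these together with $1$ and $2$. Let $d_k\in V(\{p_k,q_k\})$ be the difference of the images of $\gamma[p_k]$ and $\gamma[q_k]$. By lemma 5.1 and naturality, $\Psi=d_1\cdots d_m\psi$ lies in $V(K)\otimes O(K)$.

The map identifying $p_k$ with $q_k$ kills $d_k$, so it kills $\Psi$. Hence $\tau(\Psi)$ vanishes when $x_{p_k}=x_{q_k}$ and $z_{p_k}=z_{q_k}$. Take the $2m$ differences $x_{p_k}-x_{q_k}$ and $z_{p_k}-z_{q_k}$ as part of a system of linear coordinates. For each $k$, every monomial of $\tau(\Psi)$ then contains one of the two differences with index $k$. So every monomial has degree at least $m$.

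By naturality and induction on $m$, the map sending every $p_k$ to $1$ and every $q_k$ to $2$ takes $\Psi$ to $\xi^m\psi$. On Taylor expansions this map is a linear substitution, which does not lower degrees. Lemma 5.2 follows.

The second main result is a constraint satisfied by every vertex algebra with a realization.

**Theorem 5.3.** *Let $V$ be an $(R\text{-mod},H,S)$ vertex algebra, and suppose that $\gamma,a,b\in V(1)$ satisfy*
$$D\gamma=\gamma,\qquad\gamma_{(-1)}a=a+1,\qquad\gamma_{(-1)}b=b.$$
*Then $b=0$. Consequently there is a vertex algebra on three generators that does not embed in $V(1)$ for any $V$.*

Proof. We have $(\lambda-1)a=1$ and $[D,\lambda]=\lambda$. By induction on $k$,
$$(\lambda-1)^{k+1}D^ka=q_k(\lambda)1,\tag{5.2}$$
where the polynomials $q_k$ are given by $q_0=1$ and $q_{k+1}=\lambda(\lambda-1)q_k'-(k+1)\lambda q_k$. In particular $q_k(1)=(-1)^kk!\ne0$.

For a polynomial $q$ put $\beta(q)=(q(\lambda)1)[1]\,b[2]$. Since $D\lambda^k1=k\lambda^k1$, lemma 5.1 shows that $\beta(q)\in F$. By (5.1) and $\lambda b=b$,
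$$\xi(u[1]b[2])=((\lambda-1)u)[1]\,b[2]$$
for all $u$. In particular $\xi\beta(q)=\beta((\lambda-1)q)$.

Choose $N\ge0$ such that $z^Na[1]b[2]\in F$, and fix $j\ge0$. The operator $D_1\otimes1+1\otimes\partial/\partial z$ preserves $F$. Applying it $N+j$ times gives
$$\sum_{k=j}^{N+j}c_k\,z^{k-j}\,(D^ka)[1]\,b[2]\in F,\qquad c_k=\binom{N+j}{k}\frac{N!}{(k-j)!}.$$
Now apply $\xi^{N+j+1}$ and use (5.2):
$$\sum_{k=j}^{N+j}c_k\,z^{k-j}\,\beta\big((\lambda-1)^{N+j-k}q_k\big)\in\xi^{N+j+1}F.$$

The terms with $k>j$ lie in $zF$, and $c_j\ne0$. So $q_j(1+\xi)\,\beta((\lambda-1)^N)$ vanishes in the quotient $F/(\xi^{N+j+1}F+zF)$. On this quotient $\xi$ is nilpotent, so $q_j(1+\xi)$ is invertible. We conclude that
$$\beta\big((\lambda-1)^N\big)\in\xi^{N+j+1}F+zF\qquad\text{for every }j.$$
By lemma 5.2, $\tau\beta((\lambda-1)^N)$ therefore vanishes at $z=0$. If $w_k\in V(\{1,2\})$ denotes the constant term of the polynomial $\beta(\lambda^k)$, this says that
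$$\sum_{k=0}^N(-1)^k\binom Nk\tau(w_k)=0.\tag{5.3}$$

On the other hand, $\beta(\lambda^k)$ is killed by $(D_1-k)\otimes1+1\otimes\partial/\partial z$. Being a polynomial in $z$, it is also killed by a power of $\partial/\partial z$. So $w_k$ is killed by a power of $D_1-k$, and $\tau(w_k)$ is killed by a power of $\partial/\partial x_1-k$.

Generalized eigenspaces for distinct eigenvalues are linearly independent, so every term of (5.3) is zero. The term with $k=0$ is $\tau(1[1]b[2])=e^{x_2D}b$. Hence $b=0$.

The last assertion of theorem 5.3 follows from the next example.

**Example 5.4.** Let $C=R[\gamma,(\gamma-1)^{-1}]$, with the derivation $D\gamma=\gamma$. For $f\in C$ put $\tilde f(x)=f(e^x)\in R((x))$. Then $f\mapsto\tilde f$ is a ring homomorphism that takes $D$ to $d/dx$. Let $W=C\oplus R[D]b$, where $R[D]b$ is free of rank 1. For $f,g\in C$ define
$$Y(f,x)g=(e^{xD}f)g,\qquad Y(f,x)e^{yD}b=\tilde f(x-y)\,e^{yD}b,$$
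$$Y(b,y)f=\tilde f(-y)\,e^{yD}b,\qquad Y(b,y)D^nb=0,$$
where $\tilde f(x-y)$ is expanded in nonnegative powers of $y$. Put $Y(D^nb,y)=\partial_y^nY(b,y)$.

These are fields, and the vacuum and translation axioms follow directly from the formulas. The fields $Y(f,x)$ commute with one another, and $Y(b,x)Y(b,y)=0$. Both products of $Y(f,x)$ and $Y(b,y)$ vanish on $R[D]b$. On $g\in C$ they are the two expansions of
$$\tilde f(x-y)\,\tilde g(-y)\,e^{yD}b,$$
one in powers of $y/x$ and one in powers of $x/y$. These agree after multiplying by $(x-y)^k$, for any $k\ge0$ such that $x^k\tilde f(x)$ has no pole. So locality holds, and $W$ is a vertex algebra.

It is generated by $\gamma$, $a=(\gamma-1)^{-1}$ and $b$. Since $Y(\gamma,x)b=e^xb$, these elements satisfy the three relations of theorem 5.3, although $b\ne0$. So $W$ does not embed in any vertex algebra that has a realization.

## 6. Open problems.

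**Problem 6.1.** Does the monster vertex algebra have a realization? More generally, does every vertex operator algebra have one? Theorem 5.3 says nothing about this, because $D$ has no eigenvector with eigenvalue 1 in a vertex operator algebra.

**Problem 6.2.** Theorem 4.4 realizes the universal affine and Virasoro algebras. Which of their proper quotients have realizations?

**Problem 6.3.** Does $W(L,\omega)$ have a realization for every local Lie bracket? The proof of lemma 4.2 breaks down when the bracket involves derivatives, since these act on the factor $P_K^2$. The same question can be asked for universal $W$-algebras.

**Problem 6.4.** Find versions of theorems 4.4 and 5.3 over the integers, using the divided power algebra $H$ of [B, example 2.12].
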